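\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ds}{\mathbb{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\capa}{\operatorname{cap}}

\title{On the critical number of small rigid bodies in a viscous incompressible fluid}
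\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ rigid bodies of diameter at most $\ep$ that move freely, and may collide, in a viscous incompressible fluid. In three dimensions we show that they have no effect on the flow as $\ep\to0$ if
\[
N=o\big(\ep^{-1}|\log\ep|\big),
\]
under a lower bound on their volumes. This number is optimal, already for balls. For bodies of arbitrary shape we allow $N\le\ep^{-\alpha}$, $\alpha<1/4$. In two dimensions we allow arbitrary shapes and $N=o(\ep^{-1}|\log\ep|^{-1/2})$, and we give a counterexample with $N\approx\ep^{-1}$.
\end{abstract}

\section{Introduction}

A single rigid body moving freely in a viscous fluid leaves no trace on the flow when it shrinks to a point. Lacave and Takahashi \cite{LT} proved this for a disc and small data, He and Iftimie \cite{HI} for heavy bodies, and He and Su \cite{HS} for a body of constant density in $\R^3$. Finitely many slender filaments in a Stokes flow were studied by H\"ofer, Prange and Sueur \cite{HPS}.

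Feireisl, Roy and Zarnescu \cite{FRZ} let the number of bodies grow. They obtained the Navier--Stokes system in the limit for $N\approx|\log\ep|$ bodies of diameter at most $\ep$ and volume at least $\lambda\ep^\beta$, where $\beta$ is finite for $d=2$ and below a threshold smaller than $15$ for $d=3$. The best bound known to us is due to Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ}. For balls of bounded density in a periodic slab with complete slip, their condition reads
\[
N\ep^{d/5}|\log\ep|^{4/5}\to0 .
\]
They conjecture that the optimal number for $d=3$ is of order $\ep^{-2}$. They also treat slowly growing densities and the limit trajectories, which we do not discuss.

Our aim is to find the critical number in the no-slip setting of \cite{FRZ}. The domain and the initial positions are arbitrary, the solutions are weak and global in time, and we prove the following.
\begin{itemize}
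\item For $d=3$ and $\beta<4$, the bodies are negligible if $N=o(\ep^{-1}|\log\ep|)$.
\item For $d=3$, no hypothesis on the shapes is needed if $N\le\ep^{-\alpha}$, $\alpha<1/4$.
\item For $d=2$, no hypothesis on the shapes is needed if $N=o(\ep^{-1}|\log\ep|^{-1/2})$.
\item For every $c>0$, there are configurations of at most $c\,\ep^{-1}|\log\ep|$ balls ($d=3$), or $c\,\ep^{-1}$ discs ($d=2$), that are not negligible.
\end{itemize}
Thus the three-dimensional critical number is $\ep^{-1}|\log\ep|$. It lies far below $\ep^{-2}$, but above the critical number $\ep^{-1}$ for fixed holes found by Allaire \cite{Al}.

As in \cite{FRZ}, we use test functions that are constant near each body, and we control the velocities of the bodies by the dissipation. The test functions themselves are built differently. We write solenoidal fields as superpositions of closed loops, in the spirit of Smirnov \cite{Sm}. Averaging over rotations gains half a derivative, as in the projection theorems of geometric measure theory \cite{Ma}. This leaves a \emph{scalar} problem in $H^{1/2}(\R^2)$. We solve it by McShane's formula \cite{Mc} for a degenerate length, averaged over logarithmically many scales. A different pseudo-metric collapsing clusters of bodies was introduced in \cite{BFRZ}.

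Section \ref{m} contains the statements, and Section \ref{u} the uniform bounds. The restriction operators are constructed in Section \ref{r}. We pass to the limit in Section \ref{c} and give the counterexamples in Section \ref{o}.

\section{Problem formulation, main result}\label{m}

Let $\Omega\subset\R^d$, $d=2,3$, be a domain. The fluid obeys
\begin{equation}\label{NS}
\Div\bu=0,\qquad \partial_t\bu+\Div(\bu\otimes\bu)+\nabla\Pi=\mu\Div\Ds\bu+\bg,\qquad \Ds\bu=\tfrac12(\nabla\bu+\nabla^t\bu),
\end{equation}
with $\mu>0$. The bodies $\cS^1,\dots,\cS^N$ are compact connected sets of positive measure. Their positions $\cS^i(t)\subset\overline\Omega$ are given by isometries that are Lipschitz in $t$, with rigid velocity fields $\bu_{\cS^i}$. We write $\cS(t)=\bigcup_i\cS^i(t)$.

\subsection{Weak formulation}

We use the following properties of the weak solutions considered in \cite{FRZ}. See \cite{SST,F} for their existence. Velocities are extended by zero outside $\Omega$.

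\emph{Regularity and compatibility.} The density satisfies $0\le\rho\le\overline\rho$, and $\rho=1$ outside $\cS(t)$. The velocity $\bu\in L^2(0,T;W^{1,2}_0(\Omega))$ is solenoidal. For a.a.\ $t$ and all $\zeta\in C_c^\infty(\R^d)$,
\begin{equation}\label{comp}
\zeta(\bu-\bu_{\cS^i})(t)\in W^{1,2}_0(\R^d\setminus\cS^i(t)),\qquad i=1,\dots,N.
\end{equation}

\emph{Momentum balance.} We have
\begin{equation}\label{mom}
\int_0^T\!\!\int\Big[\rho\bu\cdot\partial_t\bphi+(\rho\bu\otimes\bu-\mu\Ds\bu):\nabla\bphi+\rho\bg\cdot\bphi\Big]=-\int\rho_0\bu_0\cdot\bphi(0)
\end{equation}
for all solenoidal $\bphi\in C^1_c([0,T)\times\Omega)$ such that $\Ds\bphi(t)=0$ near $\cS(t)$ for each $t$.

\emph{Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{en}
\frac12\int\rho|\bu|^2(\tau)+\mu\int_0^\tau\!\!\int|\Ds\bu|^2\le\frac12\int\rho_0|\bu_0|^2+\int_0^\tau\!\!\int\rho\bg\cdot\bu .
\end{equation}

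Taking $\rho=1$ and no bodies, we obtain the definition of a \emph{finite energy weak solution} of \eqref{NS}.

\subsection{Main result}

We denote by $\capa$ the Newtonian capacity in $\R^3$, normalized by $\capa B_r=r$.

\begin{Theorem}[\bf Asymptotic limit]\label{T1}
Let $\Omega$ be an arbitrary domain and $\bg\in L^2((0,T)\times\Omega)$. Let $(\rho^\ep,\bu^\ep)$ be weak solutions with $N=N(\ep)$ bodies $\cS^i_\ep$, with $\overline\rho$ independent of $\ep$, and with
\begin{equation}\label{data}
\sqrt{\rho_0^\ep}\,\bu_0^\ep\to\bu_0\ \text{ in }L^2(\Omega),\qquad\Div\bu_0=0 .
\end{equation}
Assume one of the following hypotheses as $\ep\to0$.
\begin{itemize}
\item[\rm(H1)] $d=3$, $\diam\cS^i_\ep\le\ep$ and $|\cS^i_\ep|\ge\lambda\ep^\beta$ for some fixed $\lambda>0$, $\beta<4$, and
\[
N\ep/|\log\ep|\to0 .
\]
\item[\rm(H2)] $d=3$, and $N^q\sum_i\capa\cS^i_\ep\to0$ for some $q>3$.
\item[\rm(H3)] $d=2$, and $\sum_i d_i(1+|\log d_i|)^{1/2}\to0$, where $d_i=\diam\cS^i_\ep$.
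\end{itemize}
Then, along a subsequence,
\begin{equation}\label{conv}
\bu^\ep\to\bu\ \text{ weakly in }L^2(0,T;W^{1,2}_0(\Omega))\text{ and strongly in }L^2(0,T;L^2_{\rm loc}(\R^d)),
\end{equation}
where $\bu$ is a finite energy weak solution of \eqref{NS} with the initial data $\bu_0$.
\end{Theorem}

\begin{Theorem}[\bf Optimality]\label{T2}
Let $\Omega=B_4(0)$ and $c>0$. There are a smooth force $\bg=\bg(x)$ and weak solutions with $\rho^\ep\equiv1$ satisfying \eqref{data}, whose bodies are non-overlapping balls of diameter $\ep$,
\[
N\le c\,\ep^{-1}|\log\ep|\ \text{ if }d=3,\qquad N\le c\,\ep^{-1}\ \text{ if }d=2,
\]
such that the conclusion of Theorem \ref{T1} fails along every sequence $\ep\to0$.
\end{Theorem}

\begin{Remark}
Suppose all diameters are at most $\ep$. Then (H2) holds for $N\le\ep^{-\alpha}$, $\alpha<1/4$, and (H3) holds if $N\ep|\log\ep|^{1/2}\to0$. So all the families of bodies admitted in \cite{FRZ} are covered. Hypothesis (H2) also admits long thin fibres. Condition \eqref{data} makes the initial energies converge. If the densities are bounded below, it is equivalent to the convergence of $\rho^\ep_0\bu^\ep_0$ assumed in \cite{FRZ}.
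\end{Remark}

\begin{Remark}
We do not close the gap $|\log\ep|^{1/2}$ for $d=2$, and we do not claim that (H2) or the restriction $\beta<4$ is optimal. The balls in Theorem \ref{T2} touch one another, which is permitted in both \cite{FRZ} and \cite{BFRZ}. The critical number may be larger for well separated initial positions.
\end{Remark}

\section{Uniform bounds}\label{u}

From now on $\ep$ is small, and we usually drop it from $\rho^\ep,\bu^\ep,\cS^i_\ep$. Constants implied by $\lesssim$ may depend on the test field under consideration, but not on $\ep$. We write $H^s=W^{s,2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

Each of (H1)--(H3) gives $\sum_i|\cS^i|\to0$. For (H2) this follows from $|\cS^i|\lesssim(\capa\cS^i)^3$. By the Sobolev inequality,
\[
\|\bu\|_{L^2}^2\le\int\rho|\bu|^2+C|\cS|^{1/2}\|\bu\|_{H^1}^2 .
\]
Hence \eqref{en} and the inequalities of Gronwall and Korn give
\begin{equation}\label{ub}
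\|\sqrt\rho\,\bu\|_{L^\infty(0,T;L^2)}+\|\bu\|_{L^2(0,T;H^1)}\lesssim1 .
\end{equation}

\subsection{Bounds on the rigid velocity, $d=2$}

Let $\bh_i(t)$ be the trajectory of a fixed point of $\cS^i$. We claim that
\begin{equation}\label{v2}
|\bh_i'|\lesssim M_i:=(1+|\log d_i|)^{1/2}\|\bu\|_{H^1}\quad\text{for a.a.\ }t.
\end{equation}
The body is connected, so it meets every circle $\partial B_s(\bh_i)$ with $s<d_i/2$. For a.a.\ such $s$, \eqref{comp} gives $\bu=\bu_{\cS^i}$ at the points of intersection.

Choose such radii $s_1\in(d_i/16,d_i/8)$ and $s_2\in(d_i/4,d_i/2)$ for which, in addition, $\int_{\partial B_{s_j}}|\nabla\bu|\lesssim\|\nabla\bu\|_{L^2}$. The means of $\bu$ over these circles are $O(M_i)$, so $|\bu|\lesssim M_i$ on both. Thus $|\bu_{\cS^i}|\lesssim M_i$ at two points of $B_{d_i}(\bh_i)$ that are at least $d_i/8$ apart. A planar rigid field is then $O(M_i)$ on the whole disc, and \eqref{v2} follows.

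\subsection{Bounds on the rigid velocity, $d=3$}

Under (H1), let $\bh_i(t)$ be the barycentre of $\cS^i(t)$. Then $\cS^i(t)\subset\overline B_\ep(\bh_i(t))$, and, as in \cite{FRZ},
\begin{equation}\label{v3}
|\bh_i'|=\Big|\fint_{\cS^i(t)}\bu\Big|\le|\cS^i|^{-1/6}\|\bu\|_{L^6}\lesssim\ep^{-\beta/6}\|\bu\|_{H^1}.
\end{equation}

Under (H2) we use potentials instead. Let $\sigma\ge0$ be a compactly supported measure whose potential $U=\sigma*|\cdot|^{-1}$ is positive and locally Lipschitz. Testing $-\Delta U=4\pi\sigma$ with $v^2/U$ gives the Hardy inequality
\begin{equation}\label{hardy}
\int\frac{v^2}{U}\,d\sigma+\int v^2\frac{|\nabla U|^2}{U^2}\lesssim\int|\nabla v|^2,\qquad v\in H^1(\R^3).
\end{equation}

Let $\nu_i$ be the equilibrium measure of the closed $2\delta$-neighbourhood of $\cS^i$, mollified at scale $\delta$ and carried along by the motion of the body. Its potential is at most $1$, and equals $1$ on the $\delta$-neighbourhood of $\cS^i(t)$. For small $\delta$, its mass is at most $2\capa\cS^i$.

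By \eqref{hardy}, $\int v^2d\nu_i\lesssim\|\nabla v\|_{L^2}^2$ uniformly in $\delta$. Approximating the function in \eqref{comp} by functions vanishing near the body, we get $\int|\bu-\bu_{\cS^i}|^2d\nu_i\to0$ as $\delta\to0$, for a.a.\ $t$. By dominated convergence we can fix $\delta=\delta(\ep)$ so that $\int_0^T\!\int|\bu_{\cS^i}|^2d\nu_i\,dt\lesssim1$ for all $i$. Put
\[
\nu=\sum_i\nu_i,\qquad\jmath=\sum_i|\bu_{\cS^i}|\nu_i,\qquad I[\sigma]=\iint\frac{d\sigma(x)\,d\sigma(y)}{|x-y|}.
\]
The Cauchy--Schwarz inequality gives $I[\,|\bu_{\cS^i}|\nu_i]\le\int|\bu_{\cS^i}|^2d\nu_i$, and $I^{1/2}$ is a norm. Therefore
\begin{equation}\label{Ib}
I[\nu]\le2N\sum_i\capa\cS^i,\qquad\int_0^TI[\jmath]\,dt\lesssim N^2 .
\end{equation}

\section{Restriction operators}\label{r}

\subsection{Superposition of loops}

Let $d=3$. Fix a closed polygon $\Gamma$ without horizontal edges. Fix a ball $\cO\subset SO(3)$ around the identity, so small that the edges of $R\Gamma$, $R\in\cO$, are uniformly non-horizontal. Denote the vertices of $R\Gamma$ by $p_k$ and its edges by $e_k=p_{k+1}-p_k$.

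The vector measure $J_R$ of integration along $R\Gamma$ is solenoidal. For a bounded Borel family $m=(m_R)_{R\in\cO}$ of compactly supported scalar functions, we define the solenoidal field
\[
\cA[m]=\fint_\cO J_R*m_R\,dR .
\]
We call $\bphi=\cA[\psi]$ a \emph{basic field} if $\psi\in C_c^\infty(\R^3)$ does not depend on $R$ and $\bigcup_{R\in\cO}(R\Gamma+\operatorname{supp}\psi)\Subset\Omega$.

Let $\pi_{k,z}(x)$ be the point $y\in\R^2$ for which $x-(y,z)$ lies on the line containing the $k$-th edge. This map is affine, and its linear part is the projection onto the horizontal plane along $e_k$. Let $C_0\ge1$ bound its Lipschitz constant. Parametrizing the edges by height, we find
\begin{equation}\label{slice}
J_R*m_R(x)=\sum_k\frac{e_k}{e_{k,3}}\int_{x_3-p_{k+1,3}}^{x_3-p_{k,3}}m_R(\pi_{k,z}(x),z)\,dz .
\end{equation}

\begin{Lemma}\label{L1}
For $s\le1$,
\[
\|\cA[m]\|_{H^s(\R^3)}^2\lesssim\fint_\cO\int_\R\|m_R(\cdot,z)\|^2_{H^{s-1/2}(\R^2)}\,dz\,dR .
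\]
\end{Lemma}

\begin{proof}
Write $\xi=(\xi',\xi_3)$. We have $|\widehat J_R(\xi)|\lesssim\sum_k(1+|\xi\cdot e_k|)^{-1}$. When $R$ runs through $SO(3)$, the direction of $e_k$ is uniformly distributed on the sphere. Hence $\fint_\cO|\widehat J_R|^2\lesssim\langle\xi\rangle^{-1}$.

If $|\xi'|\le c|\xi|$ with $c$ small, then $|\xi\cdot e_k|\gtrsim|\xi|$, and the bound improves to $\langle\xi\rangle^{-2}$. In both cases
\[
\langle\xi\rangle^{2s}\fint_\cO|\widehat J_R|^2\lesssim\langle\xi\rangle^{2s-2}\langle\xi'\rangle\le\langle\xi'\rangle^{2s-1}.
\]
Now use $|\widehat{\cA[m]}|^2\le\fint|\widehat J_R|^2\fint|\widehat m_R|^2$ and Plancherel's theorem.
\end{proof}

\subsection{Functions constant on discs}

The next lemma produces the logarithm in (H1).

\begin{Lemma}\label{L2}
Let $D_1,\dots,D_n\subset\R^2$ be closed discs of radius $3C_0\ep$, of which $n_*$ are marked. Let $2\le K\le1/\ep$, and let $f$ satisfy $|f|\le a$ and $|\nabla f|\le a/(K\ep)$. Then there is a function $f^\flat$ that is constant on each disc and zero on the marked ones, with the following properties. The difference $w=f-f^\flat$ vanishes at distance more than $CK\ep$ from the centres, $|w|\le|f|$, and
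\[
\|w\|_{H^{1/2}}^2\lesssim a^2\,\frac{n\ep+n_*K\ep}{\log K}.
\]
\end{Lemma}

\begin{proof}
Let $\mathsf d(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the length of the part lying outside $\bigcup D_j$. Fix $r\in[\ep,K\ep]$ and let $Z$ be the set of marked centres. Put
\[
g_\pm=f^\pm\min\{1,\dist(\cdot,Z)/r\},\qquad g^\flat_\pm(x)=\inf_y\Big[g_\pm(y)+\frac{4a}r\,\mathsf d(x,y)\Big].
\]
The functions $g_\pm^\flat$ are $4a/r$-Lipschitz and constant on each disc, and $0\le g_\pm^\flat\le g_\pm$. In particular, they vanish on the marked discs. Let $w_r=f-g_+^\flat+g_-^\flat$, so that $|w_r|\le|f|$.

Suppose $g^\flat_\pm(x)<g_\pm(x)$. Since $0\le g_\pm\le a$ and $g_\pm$ is $2a/r$-Lipschitz, there is $y$ with
\[
\mathsf d(x,y)<s/2,\qquad s=\min\{|x-y|,r/2\}.
\]
A path from $x$ to $y$ crosses all circles around $x$ of radius less than $s$. Each disc meets a set of these circles whose radii have measure at most $6C_0\ep$. So at least $\max\{1,s/(12C_0\ep)\}$ discs meet $B_s(x)$. Consequently, the ball around $x$ of radius $s'=s+3C_0\ep\lesssim r$ contains $\gtrsim s'/\ep$ centres.

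The radii of any disjoint family of such balls add up to $O(n\ep)$. By Vitali's covering lemma, the points $x$ in question form a set of area $O(rn\ep)$. We conclude that $\{w_r\ne0\}$ lies within distance $Cr$ of the centres and has area $O(rn\ep+n_*r^2)$. Hence
\[
r^{-1}\|w_r\|_{L^2}^2+r\|w_r\|_{H^1}^2\lesssim a^2(n\ep+n_*K\ep).
\]

Let $w$ be the mean of $w_r$ over the $M\approx\log K$ values $r=2^i\ep\in[\ep,K\ep]$. The sum $\sum_r r\langle\xi\rangle/(1+r^2\langle\xi\rangle^2)$ is bounded. So the Cauchy--Schwarz inequality in Fourier variables gives
\[
\|w\|^2_{H^{1/2}}\lesssim M^{-2}\sum_r\big(r^{-1}\|w_r\|_{L^2}^2+r\|w_r\|_{H^1}^2\big).
\]
The function $f^\flat=f-w$ has all the required properties.
\end{proof}

\subsection{Composition of scales}

The correction given by Lemma \ref{L2} changes quickly when the bodies move. To control its time derivative, we remove its low frequencies. This cannot be done locally where the discs are crowded, so such regions are treated first, at coarser scales.

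Assume (H1). Fix an integer $L\ge3$ with $\beta/6+1/(L-1)<2/3$, and put
\[
A=\lceil\ep^{-1/(2L-2)}\rceil,\qquad r_l=\ep A^l\quad(0\le l\le L).
\]
Note that $r_L\approx\ep^{1/2}A\to0$ and $N\ep\le A^{1/2}$.

\begin{Proposition}\label{P1}
Let $\bphi=\cA[\psi]$ be a basic field. Let $\bh^l=(\bh^l_i)_{i\le N}$, $0\le l<L$, be configurations of points with $|\bh_i^{l-1}-\bh_i^{l}|\le r_{l}$. There are solenoidal fields $\bw_0,\dots,\bw_{L-1}$, supported in a fixed compact subset of $\Omega$, such that:
\begin{itemize}
\item $\bw_l$ depends only on $\bh^l,\dots,\bh^{L-1}$;
\item $\bphi-\sum_l\bw_l$ is constant on each ball $B_{3\ep}(\bh^0_i)$;
\item the following bounds hold:
\begin{equation}\label{wb}
\|\bw_l\|_{H^1}^2\lesssim\frac{N\ep}{|\log\ep|},\qquad
\|\bw_l\|_{L^2}^2\lesssim r_{l+1}\,\ep A,\qquad
\|\bw_l\|_{H^{-1}(\R^3)}^2\lesssim r_{l+1}^3\,\ep A .
\end{equation}
\end{itemize}
\end{Proposition}

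\begin{proof}
Fix $R\in\cO$ and $z\in\R$. For $j=(i,k)$ let $s_j^l=\pi_{k,z}(\bh_i^l)$. There are $n\lesssim N$ indices $j$. Let $D_j$ be the closed disc of radius $3C_0\ep$ around $s^0_j$. We mark it if $z$ is within $3\ep$ of $h^0_{i,3}-p_{k,3}$ or of $h^0_{i,3}-p_{k+1,3}$. The number $n_*$ of marked discs satisfies
\begin{equation}\label{marked}
\int_\R n_*\,dz\lesssim N\ep .
\end{equation}

\emph{Step 1: Crowded squares.} Put $K=A^{1/(10L)}$ and $n_l=(A^2K^{-5})^l$. For $1\le l\le L$, divide $\R^2$ into squares of side $r_l$, called squares of level $l$. Such a square is \emph{crowded} if at least $n_l$ of the points $s^l_j$, counted with multiplicity, lie within distance $(C_0+1)r_l$ of it. Since $n_L\ge A^{3/2}/\ep>n$, we declare no square of level $L$ crowded.

Let $Z_l$ be the union of the crowded squares of level $l$, and let $Z_0=\bigcup D_j$. Put $\chi_l=\min\{1,\dist(\cdot,Z_l)/r_l\}$. For $1\le l<L$, let $E_l=\{\chi_l<1\}$. Let $E_0$ be the $CK\ep$-neighbourhood of the points $s_j^0$, with $C$ so large that it contains $\{\chi_0<1\}$ and the neighbourhood in Lemma \ref{L2}.

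There are $O(n/n_l)$ crowded squares of level $l$. Hence
\begin{equation}\label{E}
|E_0|\lesssim N\ep^2K^2,\qquad|E_l|\lesssim N\ep^2K^{5l}\quad(1\le l<L).
\end{equation}
Let $Q$ be a square of level $l+1$ that is not crowded. The points $s_j^l$ that contribute to $E_l\cap Q$ lie within distance $r_{l+1}$ of $Q$. There are fewer than $n_{l+1}$ of them, because $|s_j^l-s_j^{l+1}|\le C_0r_{l+1}$ if $l+1<L$, and because $n<n_L$ otherwise. So $|E_l\cap Q|\lesssim r_l^2n_{l+1}/n_l$ for $l\ge1$, and $|E_0\cap Q|\lesssim n_1K^2\ep^2$. In all cases,
\begin{equation}\label{sparse}
|E_l\cap Q|\lesssim K^{-3}|Q| .
\end{equation}

\emph{Step 2: Induction.} Starting from $f_L=\psi(\cdot,z)$, we construct $f_{L-1},\dots,f_0$ so that
\begin{equation}\label{ind}
|f_l|\lesssim1,\qquad|\nabla f_l|\lesssim1/r_l,\qquad f_l=0\text{ on }Z_l\qquad(1\le l\le L).
\end{equation}
Given $f_{l+1}$, put $w_l=(1-\chi_l)f_{l+1}$ if $l\ge1$. For $l=0$, put $w_0=f_1-f_1^\flat$, using Lemma \ref{L2}. In both cases $w_l$ is bounded, vanishes outside $E_l$, and vanishes on $Z_{l+1}$.

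For each square $Q$ of level $l+1$ that is not crowded, let $\zeta_Q$ be a rescaled copy of a fixed nonnegative bump function supported in $Q$. Determine the affine function $q_Q$ by
\[
\int_Q\chi_l\zeta_Qq_Q\,p=\int_Qw_l\,p\qquad\text{for all affine }p .
\]
By \eqref{sparse}, the rescaled Gram matrix of this system is uniformly positive definite. Therefore $\sup_Q|q_Q|\lesssim\fint_Q|w_l|\lesssim K^{-3}$. The function $c_l=\chi_l\sum_Q\zeta_Qq_Q$ vanishes on $Z_l$ and satisfies
\begin{equation}\label{cb}
|c_l|+r_l|\nabla c_l|\lesssim K^{-3},\qquad\|c_l\|_{L^2}^2+r_l^2\|\nabla c_l\|_{L^2}^2\lesssim K^{-3}|E_l| .
\end{equation}
We put $W_l=w_l-c_l$ and $f_l=f_{l+1}-W_l$. Then \eqref{ind} holds if $l\ge1$. The last function $f_0=f_1^\flat+c_0$ is constant on each disc $D_j$ and zero on the marked ones.

\emph{Step 3: Estimates.} We use $\|\cdot\|^2_{H^{1/2}}\le\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ together with \eqref{E} and \eqref{cb}. For $l\ge1$,
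\[
\|W_l\|_{H^{1/2}}^2\lesssim|E_l|/r_l\lesssim N\ep(K^5/A)^l\le N\ep/K .
\]
For $l=0$ we get $\|c_0\|^2_{H^{1/2}}\lesssim N\ep/K$. Lemma \ref{L2} and $\log K\approx|\log\ep|$ then give
\[
\|W_0\|^2_{H^{1/2}}\lesssim(N\ep+n_*K\ep)/|\log\ep| .
\]
Next, $\|W_l\|_{L^2}^2\lesssim N\ep^2K^{5L}\le\ep A$, and $W_l$ is orthogonal to the affine functions on \emph{every} square of level $l+1$. Poincar\'e's inequality and interpolation yield
\[
\|W_l\|^2_{H^{-s}}\lesssim r_{l+1}^{2s}\,\ep A,\qquad0\le s\le2 .
\]

\emph{Step 4: Conclusion.} The construction is explicit and Borel in $(R,z)$. The function $W_l$ vanishes at distance more than $Cr_L$ from $\operatorname{supp}\psi(\cdot,z)$. In particular, it is zero for $z$ outside a bounded interval. Put $\bw_l=\cA[W_l]$. Lemma \ref{L1} with $s=1,0,-1$, together with \eqref{marked}, gives \eqref{wb}.

Finally, $\bphi-\sum\bw_l=\cA[f_0]$. For $x\in B_{3\ep}(\bh_i^0)$ we have $\pi_{k,z}(x)\in D_{(i,k)}$, so the integrands in \eqref{slice} do not depend on $x$. They vanish for the values of $z$ swept by the limits of integration, because the disc is then marked. Thus $\cA[f_0]$ is constant on this ball.
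\end{proof}

\subsection{Collapsing intervals}

For $d=2$ we need only the following one-dimensional construction.

\begin{Lemma}\label{L3}
To any finite family of intervals $I_i\subset\R$ with centres $s_i$ one can assign a Lipschitz function $\Phi$ that is constant on each $I_i$ and satisfies
\[
0\le\Phi'\le1,\qquad\|\Phi-{\rm id}\|_{L^\infty}+\|1-\Phi'\|_{L^1}\le2\sum_i|I_i| .
\]
If the intervals are shifted to the centres $\tilde s_i$, then
\[
\|\Phi-\tilde\Phi\|_{L^1}\le\sum_i|I_i|\,|s_i-\tilde s_i|,\qquad\|\Phi-\tilde\Phi\|_{L^\infty}\le\sum_i|s_i-\tilde s_i| .
\]
\end{Lemma}

\begin{proof}
Let $G(y)=y-\sum_i|I_i\cap(-\infty,y)|$. Let $\Phi=\mathcal MG$ be the derivative of the convex envelope of a primitive of $G$. This is the isotonic regression of $G$, see \cite{RWD}, and
\[
\mathcal MG(y)=\sup_{a<y}\,\inf_{b>y}\fint_a^bG .
\]
The function $\Phi$ is continuous and nondecreasing. It equals $G$ outside a bounded open set, and on each component of this set it equals the mean of $G$. So $\Phi$ is Lipschitz, and almost everywhere $\Phi'=0$ or $\Phi'=G'\le1$. Since $G'\le0$ on $I_i$, it is constant there. Also $\int(1-\Phi')=\sum|I_i|$.

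The map $\mathcal M$ preserves order, commutes with adding constants, and fixes the identity. This gives both $L^\infty$ bounds. Moreover, $\int(\mathcal MG-G)=0$. Following Crandall and Tartar \cite{CT}, we deduce
\[
\int(\mathcal MG-\mathcal M\tilde G)^+\le\int\big(\mathcal M\max\{G,\tilde G\}-\mathcal M\tilde G\big)=\int(G-\tilde G)^+ .
\]
Hence $\|\Phi-\tilde\Phi\|_{L^1}\le\|G-\tilde G\|_{L^1}\le\sum|I_i||s_i-\tilde s_i|$.
\end{proof}

For $d=2$, a \emph{basic field} is a field of the form $\bphi=1_\cU f(P)\nabla^\perp P$. Here $\cU\Subset\Omega$ is open, $P$ is a polynomial with $\nabla P\ne0$ on $\overline\cU$, and $f\in C_c^\infty(\R)$ has support disjoint from $P(\partial\cU)$.

\section{Convergence: Proof of Theorem \ref{T1}}\label{c}

\subsection{Reduction to basic fields}

Let $V$ be the closure in $H^1$ of the solenoidal fields in $C_c^\infty(\Omega)$.

\begin{Lemma}\label{L4}
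The basic fields span a dense subspace of $V$.
\end{Lemma}

\begin{proof}
Let $\ell\in H^{-1}(\Omega)$ annihilate the basic fields. Let $\mathbf F$ be its mollification at scale $\delta$, defined on $\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$. Translates of basic fields are basic, as long as they stay in $\Omega$. So $\mathbf F$ annihilates the basic fields of the domain $\Omega_\delta$.

For $d=3$, let $\cO$ shrink to the identity and let $\psi$ tend to a Dirac mass. We find that $\mathbf F$ has zero circulation along closed polygons without horizontal edges.

For $d=2$, let $\cU$ be a thin tubular neighbourhood of a smooth Jordan curve. Let $P$ tend in $C^1(\overline\cU)$ to the signed distance from the curve, and then let $f$ tend to a Dirac mass. Again the circulation vanishes.

In both cases $\mathbf F$ is a gradient in $\Omega_\delta$. Letting $\delta\to0$, we get $\ell=0$ on $V$.
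\end{proof}

For $\bphi\in V$, put
\begin{align*}
\mathcal B_\ep[\bphi]&=\int\big[(\rho\bu\otimes\bu-\mu\Ds\bu):\nabla\bphi+\rho\bg\cdot\bphi\big],\\
\mathcal R_\ep[\bphi](t)&=\int\rho\bu(t)\cdot\bphi-\int\rho_0\bu_0^\ep\cdot\bphi-\int_0^t\mathcal B_\ep[\bphi] .
\end{align*}
By \eqref{ub} and $H^1\subset L^4$, the functionals $\mathcal B_\ep$ are bounded in $L^1(0,T;V^*)$, and $\|\mathcal R_\ep[\bphi]\|_{L^\infty}\lesssim\|\bphi\|_{H^1}$. We shall prove that
\begin{equation}\label{goal}
\|\mathcal R_\ep[\bphi]\|_{L^\infty(0,T)}\to0\qquad\text{for all }\bphi\in V .
\end{equation}
By Lemma \ref{L4}, we may assume that $\bphi$ is basic.

We construct solenoidal fields $\bphi_\ep(t)$ supported in a compact subset of $\Omega$. Their gradients vanish on a neighbourhood of $\cS(t)$ whose width does not depend on $t$. They are either Lipschitz in $(t,x)$, or piecewise constant in $t$ with values in $H^1$ and with jumps at Lebesgue points of $t\mapsto\rho\bu(t)\in L^2$. Mollifying and using \eqref{mom}, on each subinterval separately in the second case, we get for a.a.\ $t$
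\[
\int\rho\bu\cdot\bphi_\ep(t)-\int\rho_0\bu^\ep_0\cdot\bphi_\ep(0)-\int_0^t\mathcal B_\ep[\bphi_\ep]=\int_0^t\!\!\int\rho\bu\cdot\partial_t\bphi_\ep .
\]
In the second case the right-hand side stands for the sum over the jumps. With the same convention, \eqref{goal} follows from
\begin{equation}\label{err}
\sup_t\|\bphi_\ep(t)-\bphi\|_{H^1}\to0,\qquad\int_0^T\Big|\int\rho\bu\cdot\partial_t\bphi_\ep\Big|\to0 .
\end{equation}
For $d=3$ we use the bound
\begin{equation}\label{pair}
\Big|\int\rho\bu\cdot\bw\Big|\lesssim\|\bu\|_{H^1}\big(\|\bw\|_{H^{-1}(\R^3)}+|\cS|^{1/3}\|\bw\|_{L^2}\big),
\end{equation}
which follows by writing $\rho=1+(\rho-1)$.

\subsection{Error estimates under (H1)}

Introduce the clock $\tau(t)=t+\int_0^t\max_i|\bh_i'|$. By \eqref{ub} and \eqref{v3},
\[
\int_0^T\|\bu\|_{H^1}\,\tau'\,dt\lesssim\ep^{-\beta/6}.
\]
For $\omega\in(0,r_{L-1})$ and $0\le l<L$, let $\mathcal T_l=\{t\in(0,T):\tau(t)\in\omega+r_l\mathbb Z\}$. These finite sets decrease with $l$. The mean of $\sum_{t\in\mathcal T_l}\|\bu(t)\|_{H^1}$ over $\omega$ equals $r_l^{-1}\int_0^T\|\bu\|_{H^1}\tau'\,dt$. Since $\tau$ is bi-Lipschitz, we can choose $\omega$ so that $\mathcal T_0$ consists of Lebesgue points and
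\begin{equation}\label{times}
\sum_{t\in\mathcal T_l}\|\bu(t)\|_{H^1}\lesssim\ep^{-\beta/6}r_l^{-1},\qquad0\le l<L .
\end{equation}

Given $t$, let $\bh^l$ be the configuration of the barycentres at the last time in $\{0\}\cup\mathcal T_l$ not exceeding $t$. Then $|\bh_i^{l-1}-\bh^l_i|\le r_l$ and $\cS^i(t)\subset\overline B_{2\ep}(\bh^0_i)$. We take $\bphi_\ep(t)=\bphi-\sum_l\bw_l$ from Proposition \ref{P1}. The first bound in \eqref{wb} and (H1) give the first half of \eqref{err}.

The field $\bw_l$ jumps only at the times in $\mathcal T_l$, and $|\cS|\lesssim N\ep^3\le\ep^2A$. By \eqref{wb}, \eqref{pair} and \eqref{times}, its jumps contribute to \eqref{err} at most a constant times
\[
\frac{\ep^{-\beta/6}}{r_l}\Big(r_{l+1}^{3/2}+(\ep^2A)^{1/3}r_{l+1}^{1/2}\Big)(\ep A)^{1/2}\lesssim\ep^{-\beta/6}A^2\big(\ep^{3/4}+\ep^{2/3}\big).
\]
Here we used $r_{l+1}=Ar_l$ and $\ep A\le r_{l+1}\lesssim\ep^{1/2}A$. Since $A^2\approx\ep^{-1/(L-1)}$, this tends to zero by the choice of $L$.

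\subsection{Error estimates under (H2)}

Let $\bphi=\cA[\psi]$, and let $\nu,\jmath$ be as in \eqref{Ib}. Fix $(R,z)$ and identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$. Put
\[
U=C_0\sum_k\big((\pi_{k,z})_\#\nu\big)*|\cdot|^{-1}\quad\text{in }\R^3,\qquad m_R(\cdot,z)=\psi(\cdot,z)\big(1-F(U)\big)\quad\text{in }\R^2 .
\]
Here $F$ is smooth, $F=0$ on $(-\infty,1/2]$ and $F=1$ on $[1,\infty)$. Since $\pi_{k,z}$ is $C_0$-Lipschitz, $U(\pi_{k,z}(x))\ge1$ for $x$ in the $\delta$-neighbourhood of $\cS(t)$. By \eqref{slice}, the field $\bphi_\ep=\cA[m]$ vanishes there. It is Lipschitz in $(t,x)$, because the measures $\nu_i$ are smooth.

Put $a^2=\sum_kI[(\pi_{k,z})_\#\nu]$ and $b^2=\sum_kI[(\pi_{k,z})_\#\jmath]$. These numbers do not depend on $z$. The distance $|\pi_{k,z}(x)-\pi_{k,z}(y)|$ is at least the distance of $x-y$ from the line $\R e_k$. The mean over $R$ of its reciprocal is therefore $O(|x-y|^{-1})$, and so
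\begin{equation}\label{ab}
\fint_\cO a^2\lesssim I[\nu],\qquad\fint_\cO b^2\lesssim I[\jmath].
\end{equation}
We have $\|U\|_{L^6(\R^3)}+\|\nabla U\|_{L^2(\R^3)}\lesssim a$. By the trace theorem, $\|\psi F(U)\|_{H^{1/2}(\R^2)}\lesssim a$. Lemma \ref{L1} and \eqref{Ib} now give the first half of \eqref{err}.

Since $\partial_t\nu_i+\Div(\bu_{\cS^i}\nu_i)=0$, we can write $\partial_tU=-\Div_y\mathbf W$ on $\R^2$. Here $\mathbf W$ is the potential of a planar vector measure dominated by $C\sum_k(\pi_{k,z})_\#\jmath$, so $\|\nabla\mathbf W\|_{L^2(\R^3)}\lesssim b$.

Given $v$ on $\R^2$, extend $\psi v$ to a function $G$ on $\R^3$ by a fixed operator that maps $H^{1/2}$ to $H^1$ and $H^1$ to $H^{3/2}$. The trace theorem for $\dot H^1(\R^3)$ yields
\begin{align*}
\Big|\int_{\R^2}v\,\partial_tm_R\Big|^2&\lesssim b^2\|\nabla(GF'(U))\|^2_{L^2(\R^3)}\\
&\lesssim b^2\Big(\int_{U\ge1/2}|\nabla G|^2+\int_{U\le1}G^2|\nabla U|^2\Big).
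\end{align*}
By \eqref{hardy}, the bracket is $O(\|\nabla G\|_{L^2}^2)$. Hence $\|\partial_tm_R(\cdot,z)\|_{H^{-1/2}}\lesssim b$.

Now let $\|v\|_{H^1}\le1$. Then $G$ is bounded in $W^{1,3}$ and in every $L^p$, $2\le p<\infty$. As $|\{U\ge1/2\}|\lesssim a^6$, the first integral in the bracket is $O(a^2)$. In the second, use $|G|\le\kappa+(|G|-\kappa)^+$ and \eqref{hardy}. This bounds it by a constant times
\[
\kappa^2a^2+\int_{|G|>\kappa}|\nabla G|^2\lesssim\kappa^2a^2+\kappa^{-p/3}.
\]
Fix $\eta\in(0,1)$ with $1+2/(1-\eta)\le q$. If $a\le1$, take $\kappa=a^{-\eta}$ and $p=6/\eta$. If $a>1$, use the previous bound. Either way, $\|\partial_tm_R(\cdot,z)\|_{H^{-1}}\lesssim b\,a^{1-\eta}$.

Lemma \ref{L1} with $s=0$, the bound $|\widehat J_R|\lesssim1$ and \eqref{ab} give
\[
\|\partial_t\bphi_\ep\|_{L^2}\lesssim I[\jmath]^{1/2},\qquad\|\partial_t\bphi_\ep\|_{H^{-1}}\lesssim\fint_\cO b\,a^{1-\eta}\lesssim I[\jmath]^{1/2}I[\nu]^{(1-\eta)/2}.
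\]
By \eqref{pair} and \eqref{Ib}, the second quantity in \eqref{err} is at most a constant times
\[
N\Big(N\sum_i\capa\cS^i\Big)^{(1-\eta)/2}+N\sum_i\capa\cS^i,
\]
which tends to zero by (H2).

\subsection{Error estimates under (H3)}

Let $\bphi=1_\cU f(P)\nabla^\perp P$. Every polynomial is a finite sum of plane waves. So near $\overline\cU$ we can write $P(x)=\sum_{k\ge1}p_k(x\cdot\xi_k)$ with $|\xi_k|=1$ and $p_k'\in C_c^\infty(\R)$.

Let $\Phi_k(t,\cdot)$ be given by Lemma \ref{L3} for the intervals of length $4d_i$ centred at $\bh_i(t)\cdot\xi_k$. Put
\[
P_\ep(t,x)=\sum_k\Big[p_k(0)+\int_0^{x\cdot\xi_k}p_k'(\Phi_k(t,s))\,ds\Big].
\]
The gradient $\nabla P_\ep$ is constant on each disc $B_{2d_i}(\bh_i(t))$, and it is bounded by a fixed constant $C_1$. Let $\Phi_0(t,\cdot)$ be given by Lemma \ref{L3} for the intervals of length $4C_1d_i$ centred at $s_i(t)=P_\ep(t,\bh_i(t))$. Define
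\[
\bphi_\ep=1_\cU\,f(\Phi_0(P_\ep))\,\nabla^\perp P_\ep .
\]
Since $\sum d_i\to0$, Lemma \ref{L3} shows that, uniformly in $t$, the functions $P_\ep$ are bounded in $W^{2,\infty}(\cU)$ and converge to $P$ in $C^1(\overline\cU)\cap W^{2,2}(\cU)$. Hence $\bphi_\ep$ vanishes near $\partial\cU$. It is solenoidal, Lipschitz in $(t,x)$, and constant on each disc $B_{2d_i}(\bh_i(t))$.

Let $\Theta$ be $P_\ep(t,\cdot)$ or one of the functions $x\cdot\xi_k$. We claim that
\begin{equation}\label{level}
\int_\cU|\gamma(\Theta)|\,|v|\lesssim\|\gamma\|_{L^1(\R)}\|v\|_{H^1(\R^2)}.
\end{equation}
Indeed, $|\nabla\Theta|\gtrsim1$ on $\cU$, and $\nabla^2\Theta$ is bounded on $\R^2$. Let $\zeta\ge0$ be a cut-off equal to $1$ on $\cU$, and let $H(y)=\int_{-\infty}^y|\gamma|$. Then
\[
\int\zeta|v|\,|\gamma(\Theta)|\,|\nabla\Theta|^2=-\int H(\Theta)\Div(\zeta|v|\nabla\Theta),
\]
which proves \eqref{level}. Taking $\gamma=1-\Phi_0'$, we see that $\Phi_0'(P_\ep)\to1$ in $L^2(\cU)$ uniformly in $t$. The first half of \eqref{err} follows by the chain rule.

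For two times $t,t'$, write $[\,\cdot\,]$ for the increment and put $\Delta=\sum_id_i|[\bh_i]|$. Lemma \ref{L3} gives $\|[\Phi_k]\|_{L^1}\lesssim\Delta$ for $k\ge1$. Therefore $\|[P_\ep]\|_{L^\infty}\lesssim\Delta$ and $|[s_i]|\lesssim\Delta+|[\bh_i]|$. Using the lemma again, $\|[\Phi_0]\|_{L^1}\lesssim\Delta$. On $\cU$ we have
\[
|[\bphi_\ep]|\lesssim\Delta+|[\Phi_0]|(P_\ep(t,x))+\sum_{k\ge1}|[\Phi_k]|(x\cdot\xi_k).
\]
Apply \eqref{level} with $v=|\bu(t)|$, divide by $|t'-t|$, and let $t'\to t$. By Fatou's lemma and \eqref{v2},
\[
\int\rho|\bu||\partial_t\bphi_\ep|\lesssim\|\bu\|_{H^1}\sum_id_i|\bh_i'|\lesssim\|\bu\|^2_{H^1}\sum_id_i(1+|\log d_i|)^{1/2}.
\]
Together with \eqref{ub} and (H3), this proves \eqref{err}. Thus \eqref{goal} holds in all three cases.

\subsection{Limit in the convective term}

By \eqref{ub}, a subsequence satisfies $\bu^\ep\to\bu$ weakly in $L^2(0,T;W^{1,2}_0(\Omega))$. Since $|\cS|\to0$,
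\begin{equation}\label{small}
1_{\cS(t)}\bu^\ep\to0\quad\text{in }L^2((0,T)\times\Omega).
\end{equation}
By \eqref{goal}, the function $t\mapsto\int\rho^\ep\bu^\ep\cdot\bphi$ is uniformly close to a sequence bounded in $W^{1,1}(0,T)$. In view of \eqref{small},
\begin{equation}\label{weakL2}
\int(\bu^\ep-\bu)\cdot\bphi\to0\quad\text{in }L^2(0,T)\text{ for all }\bphi\in V .
\end{equation}

If a solenoidal field $\bv\in W_0^{1,2}(\Omega)$ is $L^2$-orthogonal to $V$, then its extension by zero is free of both curl and divergence in $\R^d$. So $\bv=0$. Arguing by contradiction with Rellich's theorem, we find for any $r,\eta>0$ finitely many $\bphi_j\in V$ such that
\[
\|\bv\|_{L^2(B_r)}\le\eta\|\bv\|_{H^1}+\sum_j\Big|\int\bv\cdot\bphi_j\Big|
\]
for all solenoidal $\bv\in W_0^{1,2}(\Omega)$. With \eqref{ub} and \eqref{weakL2}, this gives the strong convergence in \eqref{conv}.

Consequently, $\rho^\ep\bu^\ep\otimes\bu^\ep\to\bu\otimes\bu$ in $L^1(0,T;L^1_{\rm loc})$. The limit in \eqref{goal} is the weak formulation of \eqref{NS} with the initial data $\bu_0$. The energy inequality follows from \eqref{en}, \eqref{data}, \eqref{small} and weak lower semicontinuity. This proves Theorem \ref{T1}. \qed

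\section{Optimality: Proof of Theorem \ref{T2}}\label{o}

\emph{The bodies.} Fix a small $\ell>0$. We take the balls of diameter $\ep$ centred at the points of $\ep\mathbb Z^d$ that lie on the following set. For $d=2$ it is the segment $[-\ell,\ell]\times\{0\}$. For $d=3$ it is the comb
\[
\{x_1=x_3=0,\ |x_2|\le Mb\}\cup\bigcup_{|k|\le M}\{|x_1|\le\ell,\ x_2=kb,\ x_3=0\},
\]
where $M=\lfloor|\log\ep|\rfloor$ and $b=\ep\lfloor\ell/(M\ep)\rfloor$. The bound on $N$ holds if $\ell$ is small in terms of $c$. The union $\cS$ of the balls is connected. It is invariant under the group $\mathcal G$ of diagonal matrices with entries $\pm1$.

Let $\sigma$ be the normalized Lebesgue measure on $\cS$. Then
\begin{equation}\label{trace}
\int|v|\,d\sigma\lesssim\|v\|_{H^1}.
\end{equation}
For $d=2$ this follows from the trace theorem on horizontal lines. For $d=3$,
\[
\sigma(B_r(x))\lesssim\frac{r^3}{M\ep^2}\quad(r\le\ep),\qquad\sigma(B_r(x))\lesssim\frac rM+r^2\quad(r\ge\ep).
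\]
So the potential $\int_0^\infty\sigma(B_r(x))r^{-2}dr$ is $O(1+|\log\ep|/M)=O(1)$, and \eqref{trace} follows from \eqref{hardy}.

\emph{The data.} Let $\zeta\in C_c^\infty(B_3)$ be radial and equal to $1$ on $B_2$. Let $\chi$ be smooth and even, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Write $\nabla^\perp=(\partial_2,-\partial_1)$, with a zero third component if $d=3$. Put
\[
\bv=\nabla^\perp(\zeta x_1x_2),\qquad\bg=\Div(\bv\otimes\bv)-\mu\Div\Ds\bv,\qquad\bu_0^\ep=\nabla^\perp\big(\chi(x_d/\ep)\zeta x_1x_2\big).
\]
Then $\bv$ is a smooth stationary solution of \eqref{NS}. The fields $\bu_0^\ep$ vanish near $\cS$ and converge to $\bu_0=\bv$ in $L^2$. All these fields are \emph{symmetric}, by which we mean that they commute with every $\mathbb M\in\mathcal G$.

\emph{The solutions.} The Galerkin method in the class of symmetric fields gives a symmetric Leray--Hopf solution $\bu^\ep$ in the fixed domain $\Omega\setminus\cS$, with the no-slip condition. Extend it by zero, and let $\rho^\ep\equiv1$. We claim that this is a weak solution of the fluid--structure problem in which all the balls remain at rest.

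Only \eqref{mom} needs to be checked. By symmetry, neither side of \eqref{mom} changes when $\bphi$ is replaced by the mean of $\mathbb M\bphi(t,\mathbb Mx)$ over $\mathcal G$. Since $\cS$ is connected, an admissible $\bphi(t)$ coincides with a single rigid field near $\cS$. The mean of a rigid field over $\mathcal G$ is zero. So the averaged field vanishes near $\cS$, and it is a legitimate test function in $\Omega\setminus\cS$. This proves the claim.

\emph{The limit.} Suppose that \eqref{conv} holds along a sequence, with $\bu$ a finite energy weak solution. By weak--strong uniqueness \cite{Se}, $\bu=\bv$. Pass to a subsequence and choose $\tau>0$ at which \eqref{en} holds and $\bu^\ep(\tau)\to\bv$ in $L^2$. Then
\[
\limsup_{\ep\to0}\ \mu\int_0^\tau\!\!\int|\Ds\bu^\ep|^2\le\tau\int\bg\cdot\bv=\mu\tau\int|\Ds\bv|^2 .
\]
Hence $\bu^\ep\to\bv$ strongly in $L^2(0,\tau;H^1)$. However, $\bu^\ep=0$ and $|\bv|\ge|x_1|$ on $\cS$, so \eqref{trace} gives
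\[
\|\bu^\ep(t)-\bv\|_{H^1}\gtrsim\int|x_1|\,d\sigma\gtrsim1\qquad\text{for a.a.\ }t .
\]
This contradiction proves Theorem \ref{T2}. \qed

\end{document}
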